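\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\avg}{\frac1n\sum_{j=1}^n}

\title{A short Fourier proof of the uniform convergence of convolution
estimators in nonparametric regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the regression model $Y=r(X)+\ve$ with independent $X$ and $\ve$, the
density of $Y$ can be estimated by convolving kernel estimators built from
residuals and from fitted values. For a regression function with positive
derivative, Schick and Wefelmeyer (2013) obtained a uniform stochastic
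expansion of this estimator and a functional central limit theorem in
$C_0(\R)$. We give a short proof of their theorem. After a Fourier transform,
the remainder is controlled by first and second moments at each frequency.
The dependence among the residuals is handled by noting that the exponential
of a linear smoother is a product of independent factors. The proof needs only
a finite error variance, and it relaxes the conditions on the bandwidth and on
the weight function.
\end{abstract}

\section{Introduction}\label{intro}

The density of a sum of two independent random variables can often be
estimated at the rate $n^{1/2}$, although the densities of the summands
cannot. A response in a regression model is such a sum. Its summands are not
observed, however, and substituting estimates for them makes all terms of the
density estimator dependent. We show that this dependence is easy to control
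on the level of characteristic functions.

Let $(X_j,Y_j)$, $j=1,2,\dots$, be independent observations from the model
$Y=r(X)+\ve$, where $X$ and $\ve$ are independent. The following conditions
are in force throughout.
\begin{enumerate}
\item[(F)] The error $\ve$ is centered and has finite variance $\sigma^2$.
Its density $f$ is absolutely continuous and has an absolutely continuous
derivative $f'$. Both $f'$ and $f''$ are bounded and integrable.
\item[(G)] The density $g$ of $X$ has bounded variation, is zero off $[0,1]$,
and has a positive infimum on $[0,1]$.
\item[(R)] The function $r$ has two continuous derivatives on $[0,1]$, and
$r'>0$ there.
\end{enumerate}
Then $Z=r(X)$ has a density $q$, equal to $(g/r')\circ r^{-1}$ on
$[r(0),r(1)]$ and to zero elsewhere, and $q$ has bounded variation. The
response has density $h=f*q$. Given an estimator $\hat r$ of $r$, with
residuals $\hat\ve_j=Y_j-\hat r(X_j)$, the \emph{convolution estimator} of $h$
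is
\[
\hat h(y)=\frac1{n^2}\sum_{j=1}^n\sum_{l=1}^n
K_b\bigl(y-\hat\ve_j-\hat r(X_l)\bigr),\qquad y\in\R,
\]
where $K_b(u)=K(u/b)/b$. For $\hat r$ we take the local quadratic smoother.
Thus, with $p(u)=(1,u,u^2)^\top$, the value $\hat r(x)$ is the first
coordinate of a vector $\beta$ minimizing
\[
\sum_{j=1}^n w\Bigl(\frac{X_j-x}{c}\Bigr)
\Bigl(Y_j-\beta^\top p\Bigl(\frac{X_j-x}{c}\Bigr)\Bigr)^2 .
\]
The kernels and bandwidths are chosen as follows.
\begin{enumerate}
\item[(K)] We have $K=k*k$, where $k$ has compact support and two continuous
derivatives, $\int k(u)\dd u=1$ and $\int uk(u)\dd u=\int u^2k(u)\dd u=0$.
The bandwidth $b$ satisfies $nb^6\to0$ and $nb^4\to\infty$.
\item[(W)] The weight function $w$ is a symmetric density of bounded variation
that is zero off $[-1,1]$. The bandwidth $c$ is proportional to $n^{-1/4}$.
\end{enumerate}

The main theorem of Schick and Wefelmeyer \cite[Theorem 2]{SW13} says that
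$\hat h-h$ is an average of independent terms up to an error that is uniformly
$o_p(n^{-1/2})$, and that $n^{1/2}(\hat h-h)$ has a Gaussian limit in
$C_0(\R)$, the space of continuous functions tending to zero at $\pm\infty$,
with the sup-norm. They assume in addition that $\ve$ has a moment of order
above $8/3$, that $nb^4/\log^4n\to\infty$, and that $w$ has three continuous
derivatives. Our Theorem~\ref{main} is their result without these three
requirements.

Section~\ref{linear} treats the approximating average and the bias. In
Section~\ref{unknown} we derive Theorem~\ref{main} from four moment bounds,
(\ref{m1})--(\ref{m4}). Section~\ref{weights} describes the weights of the
smoother, and Sections~\ref{pm23} and \ref{pm4} use this description to finish
the proofs of the bounds. Apart from elementary analysis and probability, we
rely on two classical results, the Dvoretzky--Kiefer--Wolfowitz inequality and
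the bracketing central limit theorem. The latter is applied only to a fixed
one-parameter family of functions that does not involve $\hat r$.

Parametric rates for densities of functions of several observations were
discovered by Frees \cite{F94}; functional versions are due to Schick and
Wefelmeyer \cite{SW04} and Gin\'e and Mason \cite{GM07}. For response
densities in nonparametric regression, St{\o}ve and Tj{\o}stheim \cite{ST12}
have pointwise results. Escanciano and Jacho-Ch\'avez \cite{EJ12} have uniform
results on compact sets if $q$ is Lipschitz, which (G) and (R) rule out. The
only earlier proof of the present theorem that we know of is the one in
\cite{SW13}. It uses uniform rates for the smoother and an expansion of the
empirical distribution function of the residuals, both imported from earlier
work, together with U-statistic estimates and leave-one-out and leave-two-out
versions of $\hat r$. None of these is needed below. We do not discuss the
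efficient correction of $\hat h$ that is also constructed in \cite{SW13}.

Several of our ingredients are familiar. The estimator, the form of its
expansion, and the splitting of a convolution into two linear terms and a
product term are taken from \cite{SW13}. Bounding the sup-norm error of a
kernel estimator by an integral of the empirical characteristic function goes
back to Parzen \cite{P62}, and Chesneau \emph{et al.}\ \cite{CCN13} use
Fourier methods to estimate convolutions from observed summands.
Characteristic functions of nonparametric residuals are studied for testing
purposes by Hu\v{s}kov\'a and Meintanis \cite{HM09}. M\"uller
\emph{et al.}\ \cite{MSW04} analyze averages of functions of residuals through
the weights of an undersmoothed linear smoother.

The simplification comes from two observations. First, the delicate part
$T(t)$ of the empirical characteristic function of the residuals is of order
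$|t|n^{-3/4}$, by a direct calculation with products of independent factors.
Second, $T(t)$ is multiplied by the characteristic function of $Z$, which is
$O(1/|t|)$ because $q$ has bounded variation. The product is of order
$n^{-3/4}$ at every frequency. Integrating it against the Fourier transform of
$K_b$ gives the order $n^{-3/4}/b$, which is negligible when $nb^4\to\infty$.

\section{The linear term}\label{linear}

We write $\|\cdot\|$ for the sup-norm, $\|\cdot\|_1$ for the $L_1$-norm and
$\|\cdot\|_{\TV}$ for total variation. The letter $C$ stands for constants
that may change from line to line. Probabilities are outer probabilities where
necessary.

We start with the bias. We have $h'=f'*q$ and $h''=f''*q$, so that
\[
|h''(y+s)-h''(y)|\le\|f''\|\int|q(x+s)-q(x)|\dd x
\le\|f''\|\,\|q\|_{\TV}\,|s| .
\]
Like $k$, the kernel $K$ has integral one and vanishing first and second
moments. Taylor's formula therefore gives
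\begin{equation}\label{bias}
\|h*K_b-h\|=O(b^3)=o(n^{-1/2}).
\end{equation}

Now put $Z_j=r(X_j)$, $\ve_j=Y_j-Z_j$ and $H=H_1+H_2-H_3$, where
\begin{gather*}
H_1(y)=\avg\bigl(f(y-Z_j)-h(y)\bigr),\qquad
H_2(y)=\avg\bigl(q(y-\ve_j)-h(y)\bigr),\\
H_3(y)=\avg\ve_j\bigl(f'(y-Z_j)-h'(y)\bigr).
\end{gather*}
Then $n^{1/2}H$ is the empirical process indexed by the functions
\[
\chi_y=f(y-Z)+q(y-\ve)-\ve\bigl(f'(y-Z)-h'(y)\bigr),\qquad y\in\R,
\]
of $(Z,\ve)$. The first two summands are independent. The third has
conditional mean zero given $Z$, and also given $\ve$. Hence
$\cov(\chi_s,\chi_y)$ equals
\begin{equation}\label{gamma}
\begin{split}
\Gamma(s,y)={}&\cov\bigl(f(s-Z),f(y-Z)\bigr)
+\cov\bigl(q(s-\ve),q(y-\ve)\bigr)\\
&+\sigma^2\cov\bigl(f'(s-Z),f'(y-Z)\bigr).
\end{split}
\end{equation}

We use the bracketing central limit theorem in the following form; see van der
Vaart \cite[Theorem 19.5 and Lemma 18.15]{V98}. Suppose a class of
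square-integrable functions can be covered by $O(\theta^{-2})$ brackets of
$L_2$-size $\theta$ as $\theta\to0$. Then its empirical process converges in
distribution, in the space of bounded functions on the class, to a tight
centered Gaussian process with the same covariance function, and the limit has
paths that are continuous for the $L_2$-distance.

The functions $f$, $q$, $f'$ and $h'$ are integrable and of bounded variation.
So each of them vanishes at $\pm\infty$ and is a difference of two bounded
nondecreasing functions, which we take to be continuous in the case of $h'$.
Splitting the factor $\ve$ into its positive and negative parts, we get
$\chi_y=U_y-V_y$, where $U_y$ and $V_y$ are nondecreasing in $y$ and bounded
in absolute value by $B=C(1+|\ve|)$. Extend them to $y=\pm\infty$ by taking
limits; then $\chi_{\pm\infty}=0$. As $Z$ and $\ve$ have densities, $U$ and
$V$ are almost surely continuous at each fixed $y$. By dominated convergence,
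$\mu(y)=4E[B(U_y+V_y)]$ is continuous and nondecreasing on
$[-\infty,\infty]$. For $s\le y\le s'$ we have
\[
U_s-V_{s'}\le\chi_y\le U_{s'}-V_s ,
\]
and the length $L$ of this bracket satisfies $E[L^2]\le4E[BL]=\mu(s')-\mu(s)$.
It follows that $O(\theta^{-2})$ brackets of size $\theta$ suffice, and that
$y\mapsto\chi_y$ is continuous from $[-\infty,\infty]$ into $L_2$. Thus
$n^{1/2}H$ converges in distribution to a Gaussian process $\mathbb H$ with
paths in $C_0(\R)$.

The modulus $\omega_\theta(u)=\sup_{|s-y|\le\theta}|u(s)-u(y)|$ is continuous
in $u$ for the sup-norm. So $\omega_\theta(n^{1/2}H)$ converges in
distribution to $\omega_\theta(\mathbb H)$, which tends to zero almost surely
as $\theta\to0$. For each $\theta>0$ and all large $n$ we have
$\|H*K_b-H\|\le\|K\|_1\,\omega_\theta(H)$. We have proved the following.

\begin{theorem}\label{lin}
Under \textup{(F)}, \textup{(G)}, \textup{(R)} and \textup{(K)}, the process
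$n^{1/2}H$ converges in distribution, in the space of bounded functions on
$\R$, to a centered Gaussian process with covariance function $\Gamma$ and
paths in $C_0(\R)$. Moreover, $\|H*K_b-H\|=o_p(n^{-1/2})$.
\end{theorem}

\section{Unknown regression function}\label{unknown}

In view of (\ref{bias}) and Theorem~\ref{lin}, our task is to prove
\begin{equation}\label{goal}
\|\hat h-(h+H)*K_b\|=o_p(n^{-1/2}).
\end{equation}
Let $\vp$, $\psi$ and $\kappa$ be the Fourier transforms of $f$, $q$ and $K$,
with the convention $\vp(t)=\int e^{ity}f(y)\dd y$. Then
\begin{equation}\label{decay}
\sup_t\bigl(|t\psi(t)|+|t\vp(t)|+t^2|\vp(t)|\bigr)<\infty,\quad
\int|t\vp(t)|\dd t<\infty,\quad
\int(1+t^4)|\kappa(t)|\dd t<\infty .
\end{equation}
Indeed, integration by parts bounds the three terms in the supremum by
$\|q\|_{\TV}$, $\|f'\|_1$ and $\|f''\|_1$. Since $f'$ and $f''$ are
square-integrable, so is $(1+|t|)t\vp(t)$, and the second statement follows
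from the Cauchy--Schwarz inequality. The third is Plancherel's theorem for $k$
and $k''$, because $\kappa$ is the square of the Fourier transform of $k$.

Set $\delta_j=\hat r(X_j)-r(X_j)$, so that $\hat\ve_j=\ve_j-\delta_j$ and
$\hat r(X_j)=Z_j+\delta_j$, and define
\[
T(t)=\avg\bigl(e^{it\ve_j}-\vp(t)\bigr)\bigl(e^{-it\delta_j}-1\bigr),
\qquad t\in\R.
\]
Let $\E$ denote conditional expectation given the whole sequence
$X_1,X_2,\dots$. In Sections~\ref{weights}--\ref{pm4} we show that for almost
every such sequence there are $C$ and $n_0$ with the following properties. For
all $n\ge n_0$, all $t\in\R$ and all continuous $a:[0,1]\to\mathbb C$,
\begin{align}
\max_{j\le n}\E[\delta_j^2]&\le Cn^{-3/4},\label{m1}\\
n\,\E\Bigl|\avg a(X_j)\delta_j\Bigr|^2&\le C\|a\|^2,\label{m2}\\
n\,\E\Bigl|\avg a(X_j)(\delta_j-\ve_j)\Bigr|^2&\to0
\quad\text{as }n\to\infty,\label{m3}\\
\E|T(t)|^2&\le Ct^2n^{-3/2}.\label{m4}
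\end{align}
We shall use without further mention that an $O_p$ or $o_p$ bound which holds
conditionally on almost every covariate sequence also holds unconditionally,
by dominated convergence.

Let $\vp_n$, $\psi_n$, $\hat\vp$ and $\hat\psi$ be the empirical
characteristic functions of the $\ve_j$, the $Z_j$, the $\hat\ve_j$ and the
$\hat r(X_j)$, respectively. We often drop the argument $t$. The inequality
$|e^{ix}-1-ix|\le x^2$ yields
\begin{align}
\hat\psi-\psi&=(\psi_n-\psi)+it\,\avg e^{itZ_j}\delta_j+R_1,\label{psi}\\
\hat\vp-\vp&=(\vp_n-\vp)-it\vp\,\avg\delta_j+\vp R_2+T,\label{phi}
\end{align}
where $|R_1(t)|$ and $|R_2(t)|$ are at most $t^2D$ with
$D=n^{-1}\sum_j\delta_j^2$. By (\ref{m1}) we have $\E[D]\le Cn^{-3/4}$.

The Fourier transform of $\hat h$ is $\kappa(bt)\hat\vp(t)\hat\psi(t)$, and
that of $h+H$ is
\[
\vp\psi+\vp(\psi_n-\psi)+\psi(\vp_n-\vp)
+it\vp\,\avg\bigl(e^{itZ_j}-\psi\bigr)\ve_j .
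\]
Insert (\ref{psi}) and (\ref{phi}) into the first two terms on the right of
\[
\hat\vp\hat\psi-\vp\psi=\vp(\hat\psi-\psi)+\psi(\hat\vp-\vp)
+(\hat\vp-\vp)(\hat\psi-\psi).
\]
This shows that the continuous and integrable function $\hat h-(h+H)*K_b$ has
Fourier transform $\kappa(bt)(\rho_1+\rho_2+\rho_3)(t)$, where
\begin{gather*}
\rho_1=it\vp\,\avg\bigl(e^{itZ_j}-\psi\bigr)(\delta_j-\ve_j),\\
\rho_2=\vp R_1+\vp\psi R_2+\psi T,\qquad
\rho_3=(\hat\vp-\vp)(\hat\psi-\psi).
\end{gather*}
By Fourier inversion, (\ref{goal}) holds if each of the integrals
$I_\nu=\int|\rho_\nu(t)|\,|\kappa(bt)|\dd t$, $\nu=1,2,3$, is $o_p(n^{-1/2})$.

For $I_1$ we take $a(x)=e^{itr(x)}-\psi(t)$, which satisfies $\|a\|\le2$. By
(\ref{m3}), $n^{1/2}\E|\rho_1(t)|$ tends to zero for each $t$. By (\ref{m2})
and $\sigma^2<\infty$, it is at most $C|t\vp(t)|$, which is integrable. Since
$\kappa$ is bounded, dominated convergence gives $\E[I_1]=o(n^{-1/2})$.

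For $I_2$ we use (\ref{decay}) and (\ref{m4}) to get, for all $t$,
\[
\E|\rho_2(t)|\le2t^2|\vp(t)|\,\E[D]+C|t\psi(t)|\,n^{-3/4}\le Cn^{-3/4}.
\]
Hence $\E[I_2]=O(n^{-3/4}/b)$, and this is $o(n^{-1/2})$ because
$nb^4\to\infty$.

For $I_3$ we introduce the seminorm
$|u|_b=(b\int|u(t)|^2|\kappa(bt)|\dd t)^{1/2}$. By (\ref{decay}), the
functions $1$, $t$ and $t^2$ have seminorms of order $1$, $b^{-1}$ and
$b^{-2}$. The unconditional second moments of $\vp_n(t)-\vp(t)$ and
$\psi_n(t)-\psi(t)$ are at most $1/n$. We now estimate the terms of
(\ref{psi}) and (\ref{phi}) in the order in which they appear, using
(\ref{decay}), (\ref{m1}), (\ref{m2}) and (\ref{m4}):
\begin{align*}
|\hat\psi-\psi|_b&=O_p\bigl(n^{-1/2}+n^{-1/2}b^{-1}+n^{-3/4}b^{-2}\bigr)
=O_p(n^{-1/2}b^{-1}),\\
|\hat\vp-\vp|_b&=O_p\bigl(n^{-1/2}+n^{-1/2}+n^{-3/4}+n^{-3/4}b^{-1}\bigr)
=O_p(n^{-1/2}).
\end{align*}
The Cauchy--Schwarz inequality gives
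$I_3\le b^{-1}|\hat\vp-\vp|_b\,|\hat\psi-\psi|_b=O_p(n^{-1}b^{-2})$. This is
again $o_p(n^{-1/2})$, and (\ref{goal}) is proved.

Combining (\ref{bias}), (\ref{goal}) and Theorem~\ref{lin}, we find that
$n^{1/2}(\hat h-h)$ differs from $n^{1/2}H$ by $o_p(1)$ in the sup-norm, and so
has the same limit $\mathbb H$. Both $\hat h-h$ and $\mathbb H$ take values in
the closed subspace $C_0(\R)$, so the convergence takes place there. We arrive
at the main result.

\begin{theorem}\label{main}
Under \textup{(F)}, \textup{(G)}, \textup{(R)}, \textup{(K)} and \textup{(W)},
\begin{equation}\label{expansion}
\|\hat h-h-H_1-H_2+H_3\|=o_p(n^{-1/2}),
\end{equation}
and $n^{1/2}(\hat h-h)$ has a centered Gaussian limit in distribution in
$C_0(\R)$, with covariance function $\Gamma$ given by \textup{(\ref{gamma})}.
\end{theorem}

The functions $H_1$, $H_2$, $H_3$ and $\Gamma$ are those of \cite{SW13}.
Display (3.5) of that paper has the opposite sign in front of $H_3$. This is a
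misprint: the formula following their Theorem~2, the influence function in
their Section~4 and the calculation in their Section~7 all agree with
(\ref{expansion}).

\section{Properties of the smoothing weights}\label{weights}

Let $G$ be the distribution function of $X$, and $G_n$ the empirical
distribution function of $X_1,\dots,X_n$. The inequality of Dvoretzky, Kiefer
and Wolfowitz \cite{DKW56} states that $P(\|G_n-G\|>x)\le Ce^{-2nx^2}$ for
$x>0$. With $x=n^{-1/3}$ and the Borel--Cantelli lemma, it shows that
$\|G_n-G\|=o(c)$ almost surely. \emph{For the rest of the paper we fix a
sequence of covariates in $[0,1]$ with this property, and take $n$ large.}

If $v$ has bounded variation and is zero off $[-1,1]$, integration by parts
gives
\begin{equation}\label{riemann}
\sup_x\Bigl|\frac1{nc}\sum_{j=1}^nv\Bigl(\frac{X_j-x}{c}\Bigr)
-\int v(u)g(x+cu)\dd u\Bigr|\le\frac{\|v\|_{\TV}\|G_n-G\|}{c}\to0 .
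\end{equation}
In particular, no interval of length $2c$ contains more than $Cnc$ of the
points $X_1,\dots,X_n$. Also, uniformly in $x$,
\begin{equation}\label{W}
W(x):=\frac1{nc}\sum_{j=1}^n(wpp^\top)\Bigl(\frac{X_j-x}{c}\Bigr)
=\int(wpp^\top)(u)\,g(x+cu)\dd u+o(1).
\end{equation}
For $x\in[0,1]$ and $c\le1/2$ we have $g(x+cu)\ge\inf_{[0,1]}g$ either for all
$u\in[0,1]$ or for all $u\in[-1,0]$. Since $w$ is a symmetric density, the
integrals of $wpp^\top$ over these two intervals are positive definite. Hence
$W(x)$ is invertible, and its inverse is bounded uniformly in $x\in[0,1]$ and
in large $n$.

With $e_1=(1,0,0)^\top$, the normal equations now give
\[
\hat r(x)=\sum_{l=1}^nS(x,X_l)Y_l,\qquad
S(x,z)=\frac1{nc}\,e_1^\top W(x)^{-1}(wp)\Bigl(\frac{z-x}{c}\Bigr).
\]
The weight $S(x,z)$ is zero for $|z-x|>c$, and for $x,z\in[0,1]$ we have
\begin{equation}\label{S}
|S(x,z)|\le\frac C{nc},\qquad
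\sum_{l=1}^n|S(x,X_l)|\le C,\qquad
\sum_{j=1}^n|S(X_j,z)|\le C .
\end{equation}
A least squares fit of degree two reproduces quadratic polynomials. Since
$r''$ is uniformly continuous, $r$ differs from its quadratic Taylor
polynomial at $x$ by $o(c^2)$ on $[x-c,x+c]\cap[0,1]$, uniformly in $x$.
Therefore
\begin{equation}\label{delta}
\delta_j=\gamma_j+\sum_{l=1}^nS(X_j,X_l)\ve_l,\qquad
\max_{j\le n}|\gamma_j|=o(c^2)=o(n^{-1/2}),
\end{equation}
where the $\gamma_j$ depend only on the covariates. From (\ref{S}) and
(\ref{delta}) we get $\E[\delta_j^2]\le\gamma_j^2+C/(nc)$, which proves
(\ref{m1}).

\section{Proof of (\ref{m2}) and (\ref{m3})}\label{pm23}

Put $a_n(z)=\sum_{j=1}^na(X_j)S(X_j,z)$. Then $\|a_n\|\le C\|a\|$ by
(\ref{S}), and (\ref{delta}) gives
\[
\avg a(X_j)\delta_j=\avg a(X_j)\gamma_j+\frac1n\sum_{l=1}^na_n(X_l)\ve_l .
\]
This implies (\ref{m2}). It also reduces (\ref{m3}) to the statement
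\begin{equation}\label{columns}
\frac1n\sum_{l=1}^n|a_n(X_l)-a(X_l)|^2
=\int_0^1\bigl|(a_n-a)(G_n^{-1}(u))\bigr|^2\dd u\to0,
\end{equation}
where $G_n^{-1}$ is the empirical quantile function.

The function $G$ is a homeomorphism of $[0,1]$, and $g$ has at most countably
many discontinuities. So for almost every $u$ the points $z_n=G_n^{-1}(u)$
converge to a continuity point $z=G^{-1}(u)\in(0,1)$ of $g$. Fix such a $u$
and set $\Psi=\int(wpp^\top)(x)\dd x$. Only the at most $Cnc$ covariates with
$|X_j-z_n|\le c$ contribute to $a_n(z_n)$. Uniformly over these, we have
$a(X_j)\to a(z)$ and, by (\ref{W}), $W(X_j)\to g(z)\Psi$. Consequently,
\[
a_n(z_n)=\frac{a(z)}{g(z)}\,e_1^\top\Psi^{-1}\,
\frac1{nc}\sum_{j=1}^n(wp)\Bigl(\frac{z_n-X_j}{c}\Bigr)+o(1).
\]
By (\ref{riemann}), the normalized sum on the right converges to
$g(z)\int(wp)(x)\dd x=g(z)\Psi e_1$. Thus $a_n(z_n)\to a(z)$. As
$a(z_n)\to a(z)$ as well, (\ref{columns}) follows by bounded convergence.

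\section{Proof of (\ref{m4})}\label{pm4}

Fix $t$ and put $\xi_j=e^{it\ve_j}-\vp(t)$ and $\eta_j=e^{-it\delta_j}-1$, so
that
\[
\E|T(t)|^2=\frac1{n^2}\sum_{j=1}^n\sum_{l=1}^n
\E[\xi_j\bar\xi_l\,\eta_j\bar\eta_l].
\]
Since $|\xi_j|\le2$ and $|\eta_j|\le|t\delta_j|$, the terms with $j=l$
contribute at most $Ct^2n^{-7/4}$ by (\ref{m1}).

Now let $j\ne l$. We have
\[
\eta_j\bar\eta_l=e^{it(\delta_l-\delta_j)}-e^{-it\delta_j}-e^{it\delta_l}+1 .
\]
By (\ref{S}) and (\ref{delta}), each of these four terms has the form
$\pm e^{it\Lambda}$ with $\Lambda=\lambda_0+\sum_{m=1}^n\lambda_m\ve_m$, where
the coefficients are real, depend only on the covariates, and satisfy
$|\lambda_m|\le C/(nc)$ for $m\ge1$. The errors are independent, so the
expectation of $\xi_j\bar\xi_le^{it\Lambda}$ is a product with one factor for
each error. The factors with $m\ne j,l$ have modulus at most one. Since
$\xi_j$ and $\xi_l$ are centered, we obtain
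\[
\bigl|\E[\xi_j\bar\xi_le^{it\Lambda}]\bigr|
\le\bigl|\E[\xi_j(e^{it\lambda_j\ve_j}-1)]\bigr|\,
\bigl|\E[\bar\xi_l(e^{it\lambda_l\ve_l}-1)]\bigr|
\le4\sigma^2t^2|\lambda_j\lambda_l|\le\frac{Ct^2}{(nc)^2}.
\]
Because $(nc)^{-2}$ is proportional to $n^{-3/2}$, the terms with $j\ne l$
contribute at most $Ct^2n^{-3/2}$. This proves (\ref{m4}) and completes the
proof of Theorem~\ref{main}.

\end{document}
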